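\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}

\begin{center}
{\large\bf Higgs decays into a lepton pair and light mesons:\\ complete leading-order rates and angular distributions}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We derive the complete leading-order standard model amplitude for Higgs decays into a lepton pair and a light meson. It contains the electroweak box diagrams omitted in the existing effective-vertex calculation and is gauge independent. The $h\to V\ell^+\ell^-$ rate separates into a multiple of the $h\to\gamma\ell^+\ell^-$ rate, a multiple of the $h\to\pi^0\ell^+\ell^-$ rate, and a Yukawa term, which we obtain in closed form for arbitrary $m_V/m_\ell$. We find ${\cal B}(h\to\rho^0\ell^+\ell^-)=5.2\times10^{-7}$, $4.5\times10^{-7}$ and $1.9\times10^{-5}$ for $\ell=e,\mu,\tau$. We also give the five-fold distribution of $h\to\pi^+\pi^-\ell^+\ell^-$, which had been left open. On the $Z$ peak it has an asymmetry of $+19\%$, whose sign measures that of the $hZ\gamma$ coupling. For ideal samples with an on-shell $Z$, this channel carries at least ten (three) times the Fisher information on the CP phase of that coupling that $h\to4\ell$ carries with a dilepton mass cut of 12 (4) GeV.
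\end{abstract}

\section{Introduction}

Exclusive decays of the 125 GeV Higgs boson test its couplings in ways that the discovery channels do not. The two-body modes $h\to V\gamma$ \cite{BPSV,KN} and $h\to VZ$ \cite{IMT,AKN}, with $V$ a vector meson, are well understood in the standard model (SM); see Ref.~\cite{dEL} for a recent survey. Three-body modes with a lepton pair were studied for quarkonia in Ref.~\cite{CFS}, and for light mesons by Gao and Gong \cite{GG}, who predicted branching ratios between $10^{-8}$ and $10^{-5}$.

Ref.~\cite{GG} describes the electroweak loops by effective $hZ\gamma$ and $h\gamma\gamma$ vertices. These reproduce the SM only at the $Z$ and photon poles. Elsewhere the triangle graphs are gauge dependent and must be combined with boxes of the same order, as is known from $h\to\gamma\ell^+\ell^-$ \cite{ABDR,Pass,KNN1,KNN2}. Ref.~\cite{GG} also sums over the meson polarization and leaves the angular analysis of $h\to\pi^+\pi^-\ell^+\ell^-$ open.

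In the present paper we complete the leading-order calculation and carry out that analysis. The polarization of the $\rho^0$ turns out to be essential. The tree graph produces longitudinal mesons, the loops produce transverse ones, and the two amplitudes happen to be of similar size. Their interference drops out of the rate but is large in the pion angles.

Several ingredients come from earlier work. The conversion of a photon into a light system goes back to Kroll and Wada \cite{KW} and was applied to Higgs decays in Refs.~\cite{BPSV,KN,GI}. The dominance of the photon pole in $h\to\rho^0Z$ was shown in Ref.~\cite{AKN}. Angular distributions for an on-shell $Z$ plus a lepton pair or a quarkonium appear in Refs.~\cite{BCD,BBW,BDL,MS}, and phase-space integrals related to our Yukawa term in Refs.~\cite{HJKT,Mel}. We take the real-photon loop functions from Refs.~\cite{KNN1,KNN2}.

Section 2 derives the amplitudes and rates. Section 3 contains the branching ratios, the asymmetries and the comparison with $h\to4\ell$. Section 4 is a summary.

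\section{Decay amplitudes}

Let $k_1$, $k_2$ and $p$ be the momenta of $\ell^-$, $\ell^+$ and the hadronic system, with $q=k_1+k_2$, $s=q^2/m_h^2$ and $p^2=M^2\ll m_h^2$. We use
\beq
{\cal L}=eA_\mu J^\mu_{\rm em}+g_ZZ_\mu J_Z^\mu+\frac{m_Z^2}{v}hZ_\mu Z^\mu-\frac{m_\ell}{v}h\bar\ell\ell ,
\qquad g_Z=\frac{2m_Z}{v}.
\eeq
A fermion of chirality $\sigma=\pm$ enters $J_Z$ with $g_+=-Qs_W^2$ or $g_-=T_3-Qs_W^2$. We write $P_Z=1/(m_Z^2-q^2-im_Z\Gamma_Z)$ and $\alpha=\alpha(0)$.

Only graphs in which a single electroweak current creates the hadrons contribute at leading order. All other graphs lack the photon pole $1/M^2$. By the usual collinear power counting \cite{LB,AKN} they scale at most like the tree graph, and they carry a further factor $\alpha$, $\alpha_s^2$ or $m_q/m_h$. The hadronic input is therefore a local matrix element, which includes QCD to all orders. For a pion pair,
\beq
\langle\pi^+\pi^-|J^\mu_{\rm em}|0\rangle=Nn^\mu,\qquad
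\langle\pi^+\pi^-|J^\mu_Z|0\rangle=\kappa Nn^\mu ,
\eeq
where $n^\mu=(0,{\bf n})$ in the pair rest frame and ${\bf n}$ is the $\pi^+$ direction. Isospin gives $\kappa=\frac12-s_W^2$. With $\rho$--$\omega$ mixing, $\kappa$ becomes a complex function of $M$, which this section allows for. The same formulas cover $\omega\to3\pi$, with ${\bf n}$ normal to the decay plane.

The photon propagator and the hadronic phase space combine into
\beq\label{xi}
\frac{dM^2}{2\pi}\,d\Phi\,\frac{e^2|N|^2}{M^4}=3\,d\xi\,\frac{d\Omega_n}{4\pi},\qquad
d\xi=\frac{\sigma(e^+e^-\to\pi^+\pi^-)}{4\pi^2\alpha}\,dM^2 .
\eeq
Here the measured cross section includes vacuum polarization. A narrow resonance gives $\xi_V=3\Gamma(V\to e^+e^-)/(\alpha m_V)$.

Three amplitudes remain. Apart from a common factor, the tree-level $hZZ$ term is of order $M/m_h$, the loop term is of order $\alpha$, and the Yukawa term is of order $m_\ell/m_h$. We keep the leading part of each.

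Consider the first two, which conserve chirality and in which we set $m_\ell=0$. Take the $z$ axis along the hadron momentum in the Higgs frame. Let the $\ell^-$ direction in the dilepton frame be ${\bf k}=(\sin\theta,0,\cos\theta)$, and let $(\theta_\pi,\phi)$ be the angles of ${\bf n}$ with respect to the same axes. In the dilepton frame the lepton current is
\beq
j^\mu_\sigma=\bar u\gamma^\mu P_\sigma v=\sqrt{2q^2}\,(0,{\bf e}_\sigma),\qquad
{\bf e}_\sigma=\frac{1}{\sqrt2}(\cos\theta,-i\sigma,-\sin\theta).
\eeq
The tree amplitude is $eNt_\sigma\,j_\sigma\cdot n$, where boosting $n$ gives
\beq\label{tree}
t_\sigma=\frac{2g_Z^2\kappa g_\sigma P_Z}{ev},\qquad
j_\sigma\cdot n=\frac{p\cdot q}{M}\,n_z\sin\theta-\sqrt{q^2}\,(n_x\cos\theta-i\sigma n_y).
\eeq

The loop amplitude is that of $h\to\gamma^*\ell^+\ell^-$, contracted with $eNn^\nu/M^2$. It is a conserved vector with a finite limit as $M\to0$. The longitudinal polarization vector is $p^\nu/M+O(M/E)$, with $E$ the hadron energy, so its contribution is suppressed by $M/E$. The transverse part equals the real-photon amplitude, up to terms of order $M^2/m_h^2$ times logarithms. For a real photon, the gauge-independent sum of all triangles and boxes is \cite{KNN1}
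\beq\label{loop}
{\cal M}^\gamma_\sigma=\sum_{i=1,2}A_{i\sigma}\,(p_\mu k_{i\nu}-g_{\mu\nu}\,p\cdot k_i)\,j_\sigma^\mu\,\epsilon^{\nu},\qquad
A_{2\sigma}(s,\cos\theta)=A_{1\sigma}(s,-\cos\theta).
\eeq
The $A_{i\pm}$ are the functions $a_i,b_i$ of eqs.~(2), (A1) and (A2) of that paper. Their overall phase relative to eq.~(\ref{tree}) is fixed by the $Z$ pole. The vertex $\alpha C\,hF_{\mu\nu}Z^{\mu\nu}/(2\pi vs_Wc_W)$, with $C\simeq-2.4$ in the SM \cite{AKN}, gives
\beq\label{pole}
A_{1\sigma}=A_{2\sigma}=-\frac{\alpha C}{2\pi\kappa}\,t_\sigma\qquad(q^2\simeq m_Z^2).
\eeq

For $\epsilon=(0,n_x,n_y,0)$ the two structures in eq.~(\ref{loop}) equal
\[
\mp\tfrac12\sqrt{q^2}\;p\cdot q\;(1\mp\cos\theta)(n_x\pm i\sigma n_y),
\]
with the upper signs for $i=1$. The sum of tree and loop is then $(eN/M^2)\,p\cdot q\,B_\sigma$, where
\begin{align}
B_\sigma={}&\frac{\sqrt{q^2}}{2}\sin\theta_\pi\Big[\hat A_{2\sigma}(1+\cos\theta)e^{-i\sigma\phi}-\hat A_{1\sigma}(1-\cos\theta)e^{i\sigma\phi}\Big]\nonumber\\
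&+Mt_\sigma\sin\theta\cos\theta_\pi ,\qquad\qquad
\hat A_{i\sigma}=A_{i\sigma}-\frac{M^2t_\sigma}{p\cdot q}.\label{B}
\end{align}
The shift in $\hat A$ is the transverse part of the tree graph. It is subleading, but we keep it. On the $Z$ pole it multiplies the loop amplitude by
\beq
1+\Delta_V=1+\frac{4\pi\kappa M^2}{\alpha C\,(m_h^2-m_Z^2)} ,
\eeq
which reproduces the destructive interference found for the $\rho^0$ in Ref.~\cite{AKN}.

We turn to the Yukawa term, for which we keep all masses and set $m_h=1$, $m=m_\ell$. Define
\[
a=2k_1\cdot p+M^2,\quad b=2k_2\cdot p+M^2,\quad x=a+b=1+M^2-s,\quad w=\frac{x}{ab},
\]
and $n_i=n\cdot k_i$, $S=2n_1/a-2n_2/b$. Up to a sign, the two emission graphs give $(eN/M^2)(em/v)\,\bar u(S+w\sla{n}\sla{p})v$. The spin sum of the squared spinor factor is
\begin{align*}
{\cal Y}={}&2(s-4m^2)S^2+4wS\big[n_1(b-M^2)-n_2(a-M^2)\big]\\
&+2w^2\big[(a-M^2)(b-M^2)-M^2(s-4m^2+4n_1n_2)\big].
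\end{align*}
Using $n_1b-n_2a=abS/2$ and $S-w(n_1-n_2)=(1/a-1/b)\,n\cdot q$, this reduces to
\beq\label{Y}
{\cal Y}=2(1-4m^2)(S^2-M^2w^2)+\frac{2x^2-8M^2(n\cdot q)^2}{ab}.
\eeq
The interference with eq.~(\ref{B}) needs a second factor of $m$. It is thus an $O(\alpha)$ or $O(M^2/m_h^2)$ correction to the Yukawa rate, and we drop it.

Restoring $m_h$, we obtain the five-fold distribution
\beq\label{five}
\frac{d\Gamma}{d\xi\,ds\,d\cos\theta\,d\cos\theta_\pi\,d\phi}
=\frac{3m_h\beta\lambda^{1/2}}{2048\pi^4}\Big[(p\cdot q)^2\sum_\sigma|B_\sigma|^2+\frac{e^2m_\ell^2}{v^2}\,{\cal Y}\Big],
\eeq
with $\beta=\sqrt{1-4m_\ell^2/q^2}$ and $\lambda=x^2-4M^2/m_h^2$. The region $q^2\sim m_\ell^2$, where the lepton mass also matters in the photon-pole part of $B_\sigma$, is treated in Section 3.

Integration over ${\bf n}$ removes the interference between the two lines of eq.~(\ref{B}). The first line then gives the real-photon rate. The second has the same form as the amplitude for a pseudoscalar, which only the tree graph produces. Hence, at leading order and at each point of the Dalitz plot,
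\beq\label{sum}
d\Gamma(h\to V\ell\bar\ell)=\xi_V\,d\Gamma_{\rm loop}(h\to\gamma\ell\bar\ell)
+\frac{F_V^2}{F_{\pi}^2}\,d\Gamma(h\to\pi^0\ell\bar\ell)+d\Gamma_Y .
\eeq
Here $F_V=\kappa m_V\sqrt{\xi_V}/e$ and $F_\pi$ are the decay constants for the current $J_Z$. We call the three terms $\Gamma_T$, $\Gamma_L$ and $\Gamma_Y$.

Since $\Gamma(Z\to\ell\bar\ell)=g_Z^2m_Z(g_+^2+g_-^2)/(24\pi)$, the second line of eq.~(\ref{B}) gives
\[
\frac{d\Gamma_L}{ds}=\frac{m_h^5F^2\,m_Z\Gamma(Z\to\ell\bar\ell)}{4\pi^2v^4}\,(1-s)^3|P_Z|^2
\]
for a meson with decay constant $F$. With $\zeta=(m_Z^2+im_Z\Gamma_Z)/m_h^2$, this integrates to
\begin{gather}
\Gamma_L=\frac{m_h^3F^2}{4\pi v^4}\,{\cal B}(Z\to\ell\bar\ell)\,\frac{{\rm Im}\,\Phi}{\pi},\label{GL}\\
\Phi=\int_0^1\frac{(1-s)^3\,ds}{s-\zeta}=(1-\zeta)^3\ln\frac{\zeta-1}{\zeta}-(1-\zeta)^2-\frac{1-\zeta}{2}-\frac13 .\nonumber
\end{gather}
The charged modes follow by replacing $Z$ with $W$ and taking $F=|V_{ij}|f/(2\sqrt2)$, where $f$ is the usual meson decay constant.

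It remains to integrate the Yukawa term, again with $m_h=1$. Summing eq.~(\ref{Y}) over three orthogonal $n$, with $\sum S^2=4(1-x)/(ab)-(4m^2-M^2)w^2$ and $\sum(n\cdot q)^2=\lambda/(4M^2)$, gives
\begin{gather}
\Gamma_Y=\frac{\alpha\xi_V}{2\pi}\,{\cal F}\;\Gamma(h\to\ell^+\ell^-),\label{GY}\\
{\cal F}=\int da\,db\left[\frac{2(1-x)(1-4m^2)+x^2+2M^2}{ab}-(2m^2+M^2)(1-4m^2)w^2\right].\nonumber
\end{gather}
At fixed $x$, $a$ runs between $x(1\mp\chi)/2$, with $\chi=\beta\sqrt{1-4M^2/x^2}$. Dropping power corrections in $m$ and $M$ at fixed $r=M^2/m^2$,
\[
\frac{d{\cal F}}{dx}=\frac2x\left[(2-2x+x^2)\ln\frac{1+\chi}{1-\chi}-\frac{4(2m^2+M^2)\chi}{1-\chi^2}\right].
\]

Split the integral at $x_0$, with $M\ll x_0\ll\min(1,\sqrt r)$. Below $x_0$, the substitution $x=2M\cosh\eta$ gives $8\int\eta\tanh\eta\,d\eta=4\ln^2(x_0/M)-\pi^2/3$. Above $x_0$ we have $\chi\simeq1$ and
\[
1-\chi^2=\frac{4m^2D}{x^2(1-x)},\qquad D=x^2+r(1-x).
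\]
For $m=0$ the two regions add up to $\Lambda^2-3\Lambda+6-\pi^2/3$, with $\Lambda=\ln(m_h^2/M^2)$. The lepton mass adds
\[
G=-2\int_0^1dx\left\{\Big(\frac2x-2+x\Big)\ln\frac{D}{r(1-x)}+x\Big[\frac{(2+r)(1-x)}{D}-1\Big]\right\}.
\]

The zeros of $D$ are $x_\pm=\sqrt r\,e^{\pm i\psi}$ with $\cos\psi=\sqrt r/2$, and they obey $1/x_++1/x_-=1$. The reflection formula for the dilogarithm therefore gives
\[
\int_0^1\frac{dx}{x}\ln\frac{D}{r(1-x)}=\frac{\pi^2}{6}-{\rm Li}_2\frac1{x_+}-{\rm Li}_2\frac1{x_-}=\ln x_+\ln x_-=\frac14\ln^2r+\psi^2 .
\]
After an integration by parts, the other terms of $G$ equal $\frac92-3\ln r+(3r-4)X_2-4X_1$. Here $X_n=\int_0^1x^ndx/D$, so that
\[
X_1=\psi\cot\psi-\tfrac12\ln r,\qquad X_2=1+(r-2)\psi\cot\psi-\tfrac r2\ln r .
\]
The result is
\begin{align}
{\cal F}={}&\Lambda^2-3\Lambda+\frac{13}{2}-\frac{\pi^2}{3}+3r-\ln^2r-4\psi^2\nonumber\\
&-\Big(1-2r+\frac32r^2\Big)\ln r+(4-10r+3r^2)\,\psi\cot\psi ,\label{F}
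\end{align}
with imaginary $\psi$ for $r>4$. As a check, the growing and constant terms of $G$ cancel at large $r$, leaving $G\to-6/r$.

\section{Numerical analysis}

All numbers below follow from the closed formulas and from published inputs. We take $m_h=125.09$ GeV, $\Gamma_h=4.10$ MeV, $\Gamma(h\to\gamma\gamma)=9.31$ keV, ${\cal B}(h\to\mu\mu)=2.171\times10^{-4}$ and ${\cal B}(h\to\tau\tau)=6.256\%$ \cite{YR4}. From Ref.~\cite{PDG} we take the masses and widths, $v=246.22$ GeV, $|V_{ud}|=0.9737$, $|V_{us}|=0.2243$, and branching fractions of $3.366\%$, $20.0\%$ and $10.86\%$ for $Z\to\ell^+\ell^-$, $Z\to\nu\bar\nu$ and $W\to\ell\nu$. Then ${\rm Im}\,\Phi/\pi=0.1077$ for the $Z$ and $0.2038$ for the $W$.

The meson decay constants are those of Table 1 of Ref.~\cite{GG}. We add the strange component $f_\omega^s=-13.8$ MeV \cite{AKN} and use the low-energy value $s_W^2=0.238$ \cite{ERM} in the hadronic current. This gives
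\begin{gather*}
F_\pi=\frac{f_\pi}{2\sqrt2}=46.1\ {\rm MeV},\qquad
F_\rho=\Big(\frac12-s_W^2\Big)\frac{f_\rho}{\sqrt2}=40.1\ {\rm MeV},\\
F_\omega=-\frac{f_\omega^s}{4}-\frac{s_W^2f_\omega}{3\sqrt2}=-7.4\ {\rm MeV}.
\end{gather*}
Leptonic widths of $7.04$ and $0.62$ keV give $\xi_\rho=3.733\times10^{-3}$ and $\xi_\omega=3.26\times10^{-4}$. We also find $\Delta_\rho=-0.0154$ and $\Delta_\omega=0.010$.

The loop rate for $h\to\gamma\ell^+\ell^-$ has three parts. The first is the $Z$ resonance. With $z={\rm Re}\,\zeta$, eq.~(\ref{pole}) integrates to
\beq
\Gamma_{\rm res}=\Gamma(h\to Z\gamma)\,{\cal B}(Z\to\ell\bar\ell)\,\frac{{\rm Im}(\zeta\Phi)}{\pi z(1-z)^3},
\eeq
where the last factor is $0.982$. The two-loop width is $6.35$ keV at $m_h=125.25$ GeV \cite{CCQZ}, or $6.27$ keV after rescaling the phase space to our mass. Thus $\Gamma_{\rm res}=0.207$ keV per charged lepton, to be multiplied by $(1+\Delta_V)^2$ in $\Gamma_T$.

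The second part comes from $\sqrt{q^2}<q_0=0.1\,m_h$, where the photon pole dominates and the lepton mass must be kept. The Kroll--Wada spectrum \cite{KW} gives
\beq
\Gamma_{\rm low}=\frac{2\alpha}{3\pi}\,\Gamma(h\to\gamma\gamma)\Big[\ln\frac{q_0^2}{m_\ell^2}-\frac53-\frac{3q_0^2}{m_h^2}\Big],
\eeq
which is $0.267$, $0.113$ and $0.032$ keV for $e$, $\mu$ and $\tau$. Non-pole terms change the bracket by $O(q_0^2/m_h^2)$.

The third part is the non-resonant rate above $q_0$, which contains the boxes. Ref.~\cite{KNN2} finds $0.043$ keV, with negligible interference with the resonance. Converting the external photon coupling from their $1/132.184$ to $\alpha(0)$ gives $0.0415$ keV. For neutrinos we keep only $\Gamma_{\rm res}$, since the remainder is of relative order $\Gamma_Z/m_Z$.

Finally, eq.~(\ref{F}) gives ${\cal F}=75.5$ and $68.4$ for $\rho^0\mu\mu$ and $\rho^0\tau\tau$, and $75.1$ and $68.1$ for the $\omega$. With $\xi_\rho=2\pi\alpha f_\rho^2/m_\rho^2$ and the tree-level $h\to\tau\tau$ width, as appropriate for Ref.~\cite{GG}, eq.~(\ref{GY}) yields $1.79\times10^{-5}$. This agrees with their finding that the Yukawa graphs make up about 99\% of $1.80\times10^{-5}$.

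\begin{table}[t]
\centering
\begin{tabular}{lccccc}\hline\hline
Mode & $L$ & $T$ & $Y$ & Total & Ref.~\cite{GG}\\\hline
$\rho^0e^+e^-$ & 0.60 & 4.64 & -- & 5.24 & 4.61\\
$\rho^0\mu^+\mu^-$ & 0.60 & 3.24 & 0.71 & 4.55 & 3.97\\
$\rho^0\tau^+\tau^-$ & 0.60 & 2.50 & 185.5 & 189 & 180\\
$\rho^0\nu\bar\nu$ & 3.58 & 10.87 & -- & 14.4 & 11.9\\
$\omega e^+e^-$ & 0.021 & 0.413 & -- & 0.433 & 0.417\\
$\omega\mu^+\mu^-$ & 0.021 & 0.291 & 0.062 & 0.373 & 0.361\\
$\omega\tau^+\tau^-$ & 0.021 & 0.226 & 16.1 & 16.4 & 15.8\\
$\omega\nu\bar\nu$ & 0.123 & 0.997 & -- & 1.12 & 1.11\\
$\pi^0\ell^+\ell^-$ & 0.797 & -- & -- & 0.797 & 0.706\\
$\pi^0\nu\bar\nu$ & 4.73 & -- & -- & 4.73 & 4.21\\
$\pi^+\ell^-\bar\nu$ & 4.61 & -- & -- & 4.61 & 4.05\\
$\rho^+\ell^-\bar\nu$ & 11.7 & -- & -- & 11.7 & 10.3\\
$K^+\ell^-\bar\nu$ & 0.351 & -- & -- & 0.351 & 0.314\\
$K^{*+}\ell^-\bar\nu$ & 0.594 & -- & -- & 0.594 & 0.532\\\hline\hline
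\end{tabular}
\caption{Branching ratios in units of $10^{-7}$, with the longitudinal, transverse and Yukawa terms of eq.~(\ref{sum}). The $\nu\bar\nu$ modes are summed over flavors. For $\ell=\tau$, the charged modes exclude the cascade of eq.~(\ref{casc}).}
\label{tab}
\end{table}

The results are collected in Table~\ref{tab}. Apart from $\rho^0\tau\tau$ and the $\omega$ modes, they exceed the previous ones by 12--21\%. Most of this shift is a matter of normalization and is not due to the boxes. For example, replacing $g_Z^2$ by $4\pi\alpha(0)/(s_W^2c_W^2)$ with $s_W^2=0.231$ multiplies $\Gamma_L$ by $0.885$, which reproduces the earlier $\pi^0$ entries. That choice omits the large running of $\alpha$.

We estimate the missing electroweak corrections at 5\%, the size of the longitudinal $hZ\gamma$ term in Ref.~\cite{AKN}. This is an estimate and not a bound. Treating the $\rho$ as narrow causes a similar uncertainty: the integral of $d\xi$ over the undressed $\pi^+\pi^-$ data is $3.45\times10^{-3}$ \cite{DHMZ}. Equation~(\ref{five}) does not rely on that approximation.

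The charged modes with a $\tau$ need a qualification. The graph with the meson emitted from the lepton line, dropped in Ref.~\cite{GG}, contains an on-shell $\tau^+$. For a meson $H^+$ it gives
\beq\label{casc}
{\cal B}(h\to H^+\tau^-\bar\nu_\tau)={\cal B}(h\to\tau^+\tau^-)\,{\cal B}(\tau^+\to H^+\bar\nu_\tau).
\eeq
This is $6.8\times10^{-3}$, $1.6\times10^{-2}$, $4.4\times10^{-4}$ and $7.5\times10^{-4}$ for $\pi^+$, $\rho^+$, $K^+$ and $K^{*+}$, four orders of magnitude above Table~\ref{tab}. The rates are lepton universal only after a cut that removes $m(H^+\bar\nu)\simeq m_\tau$.

We next consider the angular distribution. Under
\[
(\cos\theta,\cos\theta_\pi,\phi)\to(-\cos\theta,-\cos\theta_\pi,-\phi),
\]
eqs.~(\ref{loop}) and (\ref{B}) give $B_\sigma\to-B_\sigma$, while ${\cal Y}$ is invariant. This is the CP transformation. Define
\beq
{\cal A}_c=\langle{\rm sgn}(\cos\theta\cos\theta_\pi\cos\phi)\rangle,\qquad
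{\cal A}_s=\langle{\rm sgn}(\cos\theta\cos\theta_\pi\sin\phi)\rangle .
\eeq
Then ${\cal A}_s$, $\langle\sin2\phi\rangle$ and the lepton forward-backward asymmetry vanish in the SM at every $s$ and $M$. The absorptive parts of the boxes, the $Z$ width and $\rho$--$\omega$ mixing do not spoil these null tests.

The asymmetry ${\cal A}_c$ does not vanish. Take the $Z$ pole and the isospin limit, and allow a CP phase $\delta$ by replacing $F_{\mu\nu}$ with $F_{\mu\nu}\cos\delta+\tilde F_{\mu\nu}\sin\delta$ in the $hZ\gamma$ vertex. This rotates the photon polarization, and we choose the sign of $\tilde F$ so that $\phi\to\phi-\delta$. Neglecting the $\delta$ dependence of the small shift $\Delta_V$, eqs.~(\ref{pole}) and (\ref{B}) give $B_\sigma\propto g_\sigma\,{\bf e}_\sigma\cdot{\bf a}$, with the real vector
\begin{gather*}
{\bf a}=\big(H_T\sin\theta_\pi\cos(\phi-\delta),\ H_T\sin\theta_\pi\sin(\phi-\delta),\ H_L\cos\theta_\pi\big),\\
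\frac{H_T}{H_L}=\frac{\alpha Cm_Z}{2\pi\kappa M}\,(1+\Delta_V).
\end{gather*}
The distribution is therefore proportional to $|{\bf k}\times{\bf a}|^2$, and the pion form factor cancels from it at each $M$. Let $f_L=1-f_T=H_L^2/(H_L^2+2H_T^2)$. For $C/\kappa<0$, the distribution normalized to unit angular average is
\begin{align}
W=\frac94\Big[&f_T\sin^2\theta_\pi\big(1-\sin^2\theta\cos^2(\phi-\delta)\big)+2f_L\cos^2\theta_\pi\sin^2\theta\nonumber\\
&+\sqrt{f_Lf_T/2}\,\sin2\theta_\pi\sin2\theta\cos(\phi-\delta)\Big].
\end{align}
Using $\langle|\sin2\theta|\rangle=2/3$ and $\langle|\cos\phi|\rangle=2/\pi$, we find
\beq\label{asym}
{\cal A}_c+i{\cal A}_s=\frac{\sqrt{2f_Lf_T}}{\pi}\,e^{i\delta},\qquad
\langle e^{2i\phi}\rangle=-\frac{f_T}{4}\,e^{2i\delta}.
\eeq

The first moment determines $\delta$ over the full circle, so it includes the sign of the coupling, which is invisible in $\Gamma(h\to Z\gamma)$. For an on-shell $Z$, our inputs give branching ratios of $1.71\times10^{-6}$ and $5.53\times10^{-6}$ into longitudinal and transverse $\rho^0Z$. Their sum agrees with the $7.19\times10^{-6}$ of Ref.~\cite{AKN} within 1\%. Thus $f_L=0.24$, and the SM predicts
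\beq
{\cal A}_c=+0.19,\qquad{\cal A}_s=0 .
\eeq
This is 85\% of the largest value that eq.~(\ref{asym}) allows. About 60 background-free events separate the two signs of the coupling by three standard deviations.

The ideal precision on $\delta$ is $I^{-1/2}$, where $I=\int(\partial_\delta W)^2/W$ is the Fisher information and $W$ now denotes the expected event density. We evaluate it at $\delta=0$. The derivative ${\bf a}'=\partial_\delta{\bf a}$ is orthogonal to ${\bf a}$. If $(\vartheta,\varphi)$ are the angles of ${\bf k}$ with ${\bf a}$ as the polar axis, then
\[
\frac{(\partial_\delta W)^2}{W}\propto\frac{4({\bf k}\cdot{\bf a})^2({\bf k}\cdot{\bf a}')^2}{|{\bf k}\times{\bf a}|^2}=4|{\bf a}'|^2\cos^2\vartheta\cos^2\varphi .
\]
The average over ${\bf k}$ is $\frac23|{\bf a}'|^2$, which is just the rate from the transverse loop amplitude. Each such event thus contributes one unit of information. If the Higgs sample contains $N_\gamma$ decays $h\to Z(\to\ell^+\ell^-)\gamma$, then
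\beq\label{Irho}
I_\rho=\xi_\rho N_\gamma=3.7\times10^{-3}N_\gamma .
\eeq

The established decay probe of this phase is $h\to4\ell$, where the usual cut on the lighter pair is 12 GeV and a cut of 4 GeV has been proposed \cite{CHV}. We compare under the same conditions: an on-shell $Z$, the tree-level $hZZ$ vertex, and a constant $hZ\gamma$ vertex. The second lepton pair has mass $M>M_0$ and is treated as distinguishable from the first. Its direction and current are ${\bf k}'$ and ${\bf e}'_{\sigma'}$.

Put $u=p\cdot q/(Mm_Z)\ge1$, $\varepsilon=1-4s_W^2$ and $g_\sigma^2\propto1+\sigma P$. Up to signs that do not affect the bound, the amplitude is $g_\sigma\,{\bf e}_\sigma\cdot[(\varepsilon+\sigma')H^Z+H^\gamma]\,{\bf e}'_{\sigma'}$, with
\[
H^Z=\frac{m_Z^2\,{\rm diag}(1,1,u)}{4(m_Z^2-M^2)},\qquad
H^\gamma=\tau\,{\rm diag}(1,1,1/u),\qquad\frac{\tau}{u}=\frac{\alpha|C|m_Z}{2\pi M}.
\]
The $\delta$ derivative of the matrix in brackets is $H'=\tau'R$, where $\tau'$ is a real number and $R$ generates rotations about $z$. Write $H_{\sigma\sigma'}={\bf e}_\sigma\cdot H{\bf e}'_{\sigma'}$ and $\|H\|^2=\sum|H_{\sigma\sigma'}|^2$. Reversing both chiralities conjugates $H_{\sigma\sigma'}$, so
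\begin{align*}
W&=\sum\big|(\varepsilon+\sigma\sigma'P)H^Z_{\sigma\sigma'}+H^\gamma_{\sigma\sigma'}\big|^2+(1-P^2)\|H^Z\|^2,\\
\partial_\delta W&=2\,{\rm Re}\sum(\varepsilon+\sigma\sigma'P)H^{Z*}_{\sigma\sigma'}H'_{\sigma\sigma'}+2({\bf k}\cdot H^\gamma{\bf k}')({\bf k}\cdot H'{\bf k}').
\end{align*}
In the last term we used $\sum_\sigma{\bf e}_\sigma{\bf e}_\sigma^\dagger=1-{\bf k}{\bf k}^T$.

We bound the two terms of $\partial_\delta W$ separately, using $W\ge(1-P^2)\|H^Z\|^2$. Each $|H'_{\sigma\sigma'}|^2$ has the angular average $2\tau'^2/9$. By the Cauchy--Schwarz inequality, the average of the first term squared over $\|H^Z\|^2$ is at most $4(\varepsilon^2+P^2)\langle\|H'\|^2\rangle$.

For the second term, let $c=\cos\theta\cos\theta'$ and $d=\sin\theta\sin\theta'$. Its magnitude is $2|\tau\tau'd\sin\phi\,(d\cos\phi+c/u)|$. Keeping only the diagonal elements of $H^Z$ in the linear polarization basis gives
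\[
16\|H^Z\|^2\ge(ud+c\cos\phi)^2+\cos^2\phi\ge\frac{u^2d^2}{1+c^2}.
\]
Moreover,
\[
\big\langle(1+c^2)\sin^2\phi\,(d\cos\phi+c/u)^2\big\rangle=\frac{13+17/u^2}{225}\le\frac2{15}.
\]
The average of the second term squared over $\|H^Z\|^2$ is therefore at most $\frac{48}{5}(\tau/u)^2\langle\|H'\|^2\rangle$.

Now $\langle\|H'\|^2\rangle$ is the rate of a purely CP-odd coupling. For two flavors it corresponds to $N_\gamma(2\alpha/3\pi)\,dM^2/M^2$ events, times the factor $[\lambda(M)/\lambda(0)]^{3/2}\le1-y$, where $y=M^2/(m_h-m_Z)^2$. Away from the narrow $\Upsilon$ resonances, vacuum polarization multiplies $\alpha^2$ by less than $1.12$. With this factor and $|C|\le2.45$, we have $\frac{48}{5}(\tau/u)^2\le(0.86\ {\rm GeV}/M)^2$. The triangle inequality then yields
\beq\label{I4l}
\frac{I_{4\ell}}{N_\gamma}\le\frac{2\alpha}{3\pi}\,\frac{1.12}{1-P^2}\left[2\sqrt{(\varepsilon^2+P^2)(y_0-1-\ln y_0)}+\frac{0.86\ {\rm GeV}}{M_0}\right]^2,
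\eeq
where $y_0$ is the value of $y$ at $M_0$. For $\varepsilon=0.075$ and $|P|=0.15$, the right-hand side is below $3.5\times10^{-4}$ at $M_0=12$ GeV and below $1.21\times10^{-3}$ at $M_0=4$ GeV. Comparison with eq.~(\ref{Irho}) gives
\beq
I_\rho>10\,I_{4\ell}\quad(M_0=12\ {\rm GeV}),\qquad I_\rho>3\,I_{4\ell}\quad(M_0=4\ {\rm GeV}).
\eeq
The rarer channel is more informative because the tree amplitude for a lepton pair is mostly axial and hardly interferes with the photon. For a pion pair it is purely vector.

\section{Summary and outlook}

We have obtained the complete leading-order description of Higgs decays into a lepton pair and a light meson. The main results are the five-fold distribution (\ref{five}), which includes the electroweak boxes, the decomposition (\ref{sum}), the closed Yukawa function (\ref{F}), and the branching ratios of Table~\ref{tab}.

The decay $h\to\pi^+\pi^-\ell^+\ell^-$ has a 19\% asymmetry already in the SM, together with CP null tests that absorptive phases do not affect. It determines both the sign and the phase of the $hZ\gamma$ coupling.

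Two limitations remain. The next-to-leading electroweak corrections enter only through our inputs, and a full calculation is needed to go below the estimated 5\% uncertainty. Also, the comparison with $h\to4\ell$ concerns ideal signal samples. It omits acceptance, off-shell $Z$ bosons, identical-lepton interference, pairs lighter than 4 GeV, and backgrounds, which at a hadron collider are much larger for pions than for leptons. With a branching ratio of $5\times10^{-7}$ on the $Z$ peak for $\ell=e$ and $\mu$ together, the angular analysis will need well over $10^8$ Higgs bosons, as expected at a 100 TeV collider.

\end{document}
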